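\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate,stmaryrd,hyperref}
\usepackage[headings]{fullpage}
\numberwithin{equation}{section}

\newtheorem{theorema}{Theorem}
\renewcommand{\thetheorema}{\Alph{theorema}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{rem}[theorem]{Remark}

\newcommand{\bbZ}{\mathbb Z}
\newcommand{\bbN}{\mathbb N}
\newcommand{\bbR}{\mathbb R}
\newcommand{\bbT}{\mathbb T}
\newcommand{\bbP}{\mathbb P}
\newcommand{\cA}{\mathcal A}
\newcommand{\cF}{\mathcal F}
\newcommand{\cH}{\mathcal H}
\newcommand{\cL}{\mathcal L}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\ind}{\mathbf 1}
\newcommand{\gb}{\beta}
\newcommand{\gl}{\lambda}
\newcommand{\gL}{\Lambda}
\newcommand{\hT}{\widehat T}
\DeclareMathOperator{\Tr}{Tr}

\title[SOS in a wedge at the filling transition]{Height of the (2+1)-D Solid-on-Solid surface with pinning in a wedge: no power law at the filling transition}
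\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We consider the (2+1)-dimensional solid-on-solid surface in a box of size $N$, constrained to lie above the wedge $(x,y)\mapsto\lfloor\alpha|x|\rfloor$ and rewarded by $h$ for each contact with it. The wedge is macroscopically filled when $h$ is below a threshold $h_f$. The standard theory of this filling transition, due to Parry, Rasc\'on and Wood, predicts that the height of a rough surface above the bottom of the wedge diverges like $(h-h_f)^{-1/4}$ as $h\downarrow h_f$, and has order $N^{1/3}$ at $h=h_f$.

We prove that these power laws do not occur. At every temperature, for every rational $\alpha>0$, and however the wall is modified near the bottom, the height is $O(\log N)$ at $h_f$ and $O(\log\frac1{h-h_f})$ as $h\downarrow h_f$. The reason is that, by reflection positivity, the two contact lines attract each other.
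\end{abstract}

\maketitle

\section{Introduction}

\subsection{Background}
The solid-on-solid (SOS) model \cite{BCF} represents the boundary between two phases of a three-dimensional system as the graph of a function $\phi:\bbZ^2\to\bbZ$. The energy of $\phi$ in a finite set $\gL\subset\bbZ^2$ is
\[
\cH_\gL(\phi):=\sum_{e:\,e\cap\gL\ne\emptyset}|\nabla_e\phi|,
\]
where $e$ runs over nearest-neighbor edges and $\nabla_e\phi$ is the increment along $e$ in the positive coordinate direction. We write $\gL_N:=\llbracket-N,N\rrbracket^2$. At inverse temperature $\gb>0$, the free energy of a horizontal surface is
\begin{equation}\label{def:f}
f:=\lim_{N\to\infty}\frac1{|\gL_N|}\log\sum_{\phi:\ \phi=0\text{ off }\gL_N}e^{-\gb\cH_{\gL_N}(\phi)}.
\end{equation}
The surface is rigid for large $\gb$ \cite{BW} and rough for small $\gb$ \cite{FS}.

\subsection{The SOS surface with pinning above a flat wall}
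An attractive hard wall is modeled by giving a site at height $k$ above the wall the weight
\[
\rho^h(k):=e^h\ind_{\{k=0\}}+\ind_{\{k\ge1\}},\qquad h\ge0 .
\]
A site lying on the wall is called a \emph{contact}. For a horizontal wall, Chalker \cite{Chalker} showed that contacts have positive density only beyond a wetting point $h_w>0$, and Lacoin \cite{Lacoin} proved that $h_w=-\log(1-e^{-4\gb})$ for large $\gb$. The height up to the wetting point was found in \cite{CLMST} for $h=0$, by Feldheim and Yang \cite{FY} for $0<h<h_w$, and by Chen, Gheissari and Lubetzky \cite{CGL} for $h=h_w$.

\begin{theorema}[\cite{CLMST,FY,CGL}]
For large $\gb$, the typical height in $\gL_N$ with zero boundary condition is $\frac1{4\gb}\log N+O(1)$ if $0\le h<h_w$, and $\frac1{6\gb}\log N+O(1)$ if $h=h_w$.
\end{theorema}

We ask the same question for a wall folded into a wedge. Here the physics literature predicts a much stronger, and universal, divergence.

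\subsection{The SOS surface with pinning above a wedge}
Fix $\gb>0$, a slope $\alpha=p/q$ with $p,q\in\bbN=\{1,2,\dots\}$, and an integer $b\in q\bbN$. The wall has height
\[
w(x):=\lfloor\alpha|x|\rfloor
\]
on the \emph{column} $\{x\}\times\bbZ$. For $|x|>b$ we set $\rho_x:=\rho^h$. For $|x|\le b$ we allow any weights $\rho_x:\bbZ\to[0,\infty)$ with $\rho_x(k)=0$ for $k<0$ and $\rho_x(k)=1$ for $k\ge b$. The choice $\rho_x=\rho^h$ for all $x$ is the \emph{homogeneous wedge}. On functions $\phi$ equal to $w$ outside $\gL_N$ we define
\begin{equation}\label{def:P}
\bbP_N^h(\phi):=\frac1{\cZ_N^h}\,e^{-\gb\cH_{\gL_N}(\phi)}\prod_{(x,y)\in\gL_N}\rho_x\big(\phi(x,y)-w(x)\big).
\end{equation}

Let $F(h)$ be the free energy per site of the homogeneous model in large rectangles contained in $\{x>0\}$, with boundary condition $w$. Like $f$, it exists by superadditivity. It is convex and nondecreasing in $h$, and $F(h)\ge h-\gb\alpha$. The \emph{filling point} is
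\begin{equation}\label{def:hf}
h_f:=\inf\{h\ge0:\ F(h)\ge f\}.
\end{equation}
It is positive by Remark \ref{rem:hf}, so $F(h)-f\asymp h-h_f$ near $h_f$. The equation $F(h)=f$ is the classical condition that the contact angle equal the inclination of the wall \cite{CF,Hauge}. When $F(h)<f$, it pays to replace the part of the surface near the bottom by a horizontal \emph{meniscus}, which meets the wall along two \emph{contact lines}.

In mean-field theory, filling is continuous whenever wetting of the flat wall is \cite{RDN}. Parry, Rasc\'on and Wood \cite{PRW,PWR} developed the fluctuation theory of continuous filling. For a rough meniscus and short-range forces it predicts that the mean and the standard deviation of $\phi(0,0)$ have order
\begin{equation}\label{prediction}
(h-h_f)^{-1/4}\quad\text{for $N=\infty$, $h\downarrow h_f$},
\qquad\qquad
N^{1/3}\quad\text{for $h=h_f$, $N\to\infty$}.
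\end{equation}
These exponents are regarded as universal, and Monte Carlo simulations of the three-dimensional Ising model were found to agree with them \cite{MMBL}. According to \cite{REP}, a sufficiently attractive bottom makes the transition first order, and otherwise \eqref{prediction} holds. This is why we leave the weights near the bottom arbitrary.

For one-dimensional interfaces in a wedge there are exact and rigorous results; see \cite{AM}, and \cite{DLZ} for a different problem with area tilts. We know of no earlier theorem on the critical behavior of a two-dimensional interface in a wedge.

\subsection{Subcritical regime}
We first check that \eqref{def:hf} locates the transition.

\begin{theorem}\label{th:filled}
If $0\le h<h_f$, there is $c>0$ such that for all large $N$,
\[
\bbP_N^h\Big(\sum_{|y|\le N}\phi(0,y)\le cN^2\Big)\le e^{-cN^2}.
\]
\end{theorem}

\subsection{Behavior at and near criticality}
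Our main result is that \eqref{prediction} is false for the SOS model. It holds at all temperatures, and in particular throughout the rough phase.

\begin{theorem}\label{th:main}
There are $C,c>0$, depending only on $\gb$, $\alpha$ and $b$, such that the following holds for all $N\ge1$ and $\ell\ge0$.
\begin{enumerate}[(i)]
\item If $h\ge h_f$, then
\[
\bbP_N^h\Big(\max_{|y|\le N}\phi(0,y)>\ell\Big)\le CNe^{-c\ell}.
\]
\item If $h>h_f$ and $|y|\le N$, then
\[
\bbP_N^h\big(\phi(0,y)>\ell\big)\le C\Big(1+\frac1{h-h_f}\Big)e^{-c\ell}.
\]
\end{enumerate}
\end{theorem}

Thus the height drops from order $N$ below $h_f$ to $O(\log N)$ at $h_f$. As $h\downarrow h_f$, its mean and standard deviation are $O(\log\frac1{h-h_f})$, uniformly in $N$. No tuning of the bottom of the wedge produces a power law, with any exponent.

\subsection{Open problems and heuristic arguments}
Nothing in this subsection is used in the proofs.

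\emph{The prediction.} The theory of \cite{PRW} keeps one degree of freedom in each cross-section, the height $\ell$ of the meniscus, whose width is also of order $\ell$. Changing this height by order $\ell$ over a length $\xi$ costs $\ell\xi(\ell/\xi)^2$. Hence $\xi\asymp\ell^3$, and keeping the meniscus below $\ell$ costs $\ell^{-3}$ per unit length. Balancing this against $(h-h_f)\ell$ gives \eqref{prediction}.

\emph{Why it fails.} We show in Proposition \ref{prop:cap} that the true cost is at most $Ce^{-c\ell}$. If the two contact lines are not bound to each other at $h_f$, they can be pulled far apart for free. A single contact line, attached to a wide meniscus, is much stiffer than a random walk and should fluctuate only logarithmically \cite{JdG}. It can therefore be confined to a width $\ell$ at an exponentially small cost. By the Cauchy--Schwarz inequality, gluing such a confined line to its own mirror image costs nothing more.

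That reflection positivity makes mirror images attract is an observation of Bachas \cite{Bachas}, following Kenneth and Klich \cite{KK}. Our other tools are Gaussian domination \cite{FSS} and the chessboard estimate \cite{FILS}.

\emph{Open problems.} Theorem \ref{th:main} does not decide whether the height at $h_f$ is bounded or diverges. The transverse modes of a rough meniscus of width $W$ should contribute the Casimir energy $-\pi/(24W)$ per unit length \cite{BCN}, which dominates $\ell^{-3}$. We therefore conjecture that in the rough phase the height at $h_f$ is always bounded, so that filling is first order. In the rigid phase we expect the logarithm to be attained for shallow wedges. We also expect \eqref{prediction} to fail for the Ising model at scales beyond those simulated, but our proof does not cover that model.

\subsection{Outline of the paper}
Section \ref{sec:filled} proves Theorem \ref{th:filled}. Section \ref{sec:tools} sets up transfer operators along and across the wedge. Sections \ref{sec:crit} and \ref{sec:near} prove the two parts of Theorem \ref{th:main}.

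\section{Theorem \ref{th:filled}: the filled wedge for $h<h_f$}\label{sec:filled}

Raising the columns $|x|\le b$ by $b$ inside $\gL_N$ maps the configurations allowed by one choice of bottom weights injectively into those allowed by any other. It changes weights by a factor $e^{O(N)}$ and $\sum_y\phi(0,y)$ by $O(N)$. So it suffices to treat the homogeneous wedge. Write $F=F(h)<f$.

Setting the central column to $0$ increases the energy by at most $2\sum_y\phi(0,y)$ and destroys no contact. There are $e^{O(N\log N)}$ central columns with $\sum_y\phi(0,y)\le cN^2$. Hence the configurations in the event of the theorem have total weight at most
\begin{equation}\label{eq:low}
\exp\big(4N^2F+2\gb cN^2+o(N^2)\big).
\end{equation}

For a lower bound on $\cZ_N^h$, let $\delta:=\min\{\frac12,\frac{f-F}{2\gb\alpha}\}$ and $m:=q\lfloor\delta N/q\rfloor$. Require $\phi=w(m)$ on the boundary of the rectangle $\{|x|\le m,\ |y|\le N\}$. The two outer parts of the box contribute $\exp(4N(N-m)F+o(N^2))$. The cliffs at the two ends of the rectangle have energy at most $4\alpha m^2$.

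The interior of the rectangle contributes at least $\exp(4Nmf-o(N^2))$. To see this, tile it with squares of side $r$ whose boundaries are held at height $w(m)$, and keep the configurations that stay within $r'$ of this height. The wall forbids none of them, except in squares within distance $O(r')$ of $\{|x|=m\}$, which we keep flat. Then let $N$, $r'$ and $r$ tend to infinity, in this order. Altogether,
\[
\log\cZ_N^h\ge4N^2F+2\delta(f-F)N^2-o(N^2).
\]
Comparing with \eqref{eq:low} for small $c$ proves the theorem. \qed

\section{Transfer operators along and across the wedge}\label{sec:tools}

From now on $C$ and $c$ are positive constants that depend only on $\gb,\alpha,b$ and may change from line to line.

\subsection{Stochastic domination}
An SOS measure with arbitrary single-site weights satisfies the FKG lattice condition. By Holley's criterion \cite{Holley}, applied after truncating the heights as in \cite[Lemma 2.1]{FY}, it is stochastically increasing in the boundary condition and decreasing in $h$. Conditioning on an increasing event raises it, and conditioning on a decreasing event lowers it.

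Conditioning \eqref{def:P} on $\phi\ge w+b$ in the columns $|x|\le b$ gives a higher measure that does not depend on the bottom weights. To prove Theorem \ref{th:main} we may thus assume that
\begin{equation}\label{eq:reduction}
\rho_x=\ind_{[b,\infty)}\quad\text{for }|x|\le b,\qquad h\in[h_f,h_f+1].
\end{equation}

\subsection{Transfer along the wedge}
For a finite set $I$ and $\theta\in\bbR^I$, let $K_\theta$ be the operator on $\ell^2(\bbZ^I)$ with kernel
\[
K_\theta(r,r'):=\prod_{i\in I}e^{-\gb|r'_i-r_i|+\theta_i(r'_i-r_i)}.
\]
We write $|\theta|$ for the Euclidean norm and set $\theta_0:=\gb/2$.

\begin{lemma}\label{lem:tilt}
The operator $K_0$ is positive definite. There is $A=A(\gb)>0$ such that, if $\|\theta\|_\infty\le\theta_0$, then $K_\theta=K_0^{1/2}U_\theta K_0^{1/2}$ with $\|U_\theta\|\le e^{A|\theta|^2}$.
\end{lemma}

\begin{proof}
By tensorization we may take $|I|=1$. Then $K_\theta$ is the Fourier multiplier $\sinh\gb/(\cosh\gb-\cosh(\theta+i\xi))$, which is positive for $\theta=0$. The real part of the denominator satisfies
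\[
\cosh\gb-\cosh\theta\cos\xi\ge\frac{\cosh\gb-\cosh\theta}{\cosh\gb-1}\,(\cosh\gb-\cos\xi),
\]
and the fraction is at least $e^{-A\theta^2}$ for $|\theta|\le\theta_0$.
\end{proof}

Let $\bbT_L:=\bbZ/L\bbZ$. We always let $L\to\infty$ along the factorials, so that $L$ is eventually divisible by any given integer. A \emph{strip measure} $\nu$ is an SOS measure on $I\times\bbT_L$, where $I$ is a finite interval. A constant height is prescribed on each of the two adjacent columns, and there are bounded single-site weights that depend only on the column. Edges in the $y$-direction are \emph{longitudinal} and edges in the $x$-direction are \emph{transversal}.

The partition function of $\nu$ is $\Tr(VK_0)^L$, where $V$ multiplies by the weight of a single row. This weight decays exponentially, so $V^{1/2}K_0V^{1/2}$ is trace class. By the Perron--Frobenius theorem, the free energy per unit length converges as $L\to\infty$. Moreover $\nu$ converges, together with the moments of the heights, to a measure $\bar\nu$ that is invariant under translations and reflections in $y$.

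Let $E$ be an event depending on the rows $0,\dots,R$, where $2R$ divides $L$. Repeated reflections in the rows $0$ and $R$ produce $L/R$ copies of $E$, and we denote their intersection by $E^*$.

\begin{lemma}\label{lem:strip}
Every strip measure has the following properties.
\begin{enumerate}[(a)]
\item If $\theta$ is a function on longitudinal edges with $\|\theta\|_\infty\le\theta_0$, then $\nu[e^{\langle\theta,\nabla\phi\rangle}]\le e^{A|\theta|^2}$. The same holds for $\bar\nu$ if $\theta$ has finite support.
\item If $E$ depends on the rows $0,\dots,R$, then $\bar\nu(E)\le\liminf_L\nu(E^*)^{R/L}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $G:=K_0^{1/2}VK_0^{1/2}\ge0$, and let $\theta(y)$ be the restriction of $\theta$ to the edges between the rows $y$ and $y+1$. The expectation in (a) equals $\Tr\big(\prod_yGU_{\theta(y)}\big)/\Tr G^L$. By H\"older's inequality for Schatten norms it is at most $\prod_y\|U_{\theta(y)}\|$. Part (b) follows from the chessboard estimate $\nu(E)\le\nu(E^*)^{R/L}$ for reflections through rows of sites; see \cite{FILS} or \cite[Section 5]{Biskup}.
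\end{proof}

\subsection{Transfer across the wedge}
We now view a configuration as a sequence of columns $\phi_x\in\bbZ^{\bbT_L}$. An integer also stands for a constant column, and inequalities between columns are coordinatewise. For a column $s$, put
\[
\Sigma(s):=\sum_ys_y,\qquad D(s):=e^{-\gb\sum_y|s_{y+1}-s_y|}.
\]
Take $I=\bbT_L$ in Lemma \ref{lem:tilt} and define
\[
T_\theta:=D^{1/2}K_\theta D^{1/2},\qquad T:=T_0,\qquad\tau:=\|T\|,\qquad B:=\tau^{-1/2}K_0^{1/2}D^{1/2}.
\]
These operators commute with vertical shifts. We have $\|B\|=1$, $\hT_\theta:=T_\theta/\tau=B^*U_\theta B$ and $\hT:=T/\tau=B^*B$. Consequently, if $m\ge1$ and $\|\theta^i\|_\infty\le\theta_0$ for all $i$, then
\begin{equation}\label{eq:norm}
\langle u,\hT_{\theta^1}\cdots\hT_{\theta^m}v\rangle\le e^{A\sum_i|\theta^i|^2}\,\|Bu\|\,\|Bv\|.
\end{equation}

\begin{lemma}\label{lem:tau}
We have $\lim_L\frac1L\log\tau=f$.
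\end{lemma}

\begin{proof}
The lower bound follows from $\tau^L\ge T^L(0,0)$, by setting one row to zero.

For the upper bound, consider a square with $L$ vertices on each side. For heights $u$ on its perimeter, let $v(u)$ be the energy of the perimeter edges, and let $Z(u)$ be the partition function of the remaining edges. Tiling a large box by mirror images of the square, glued along their sides, shows that $Z(u)e^{-\gb v(u)/2}\le e^{f(L-1)^2}$. The sum of $e^{-\gb v(u)/2}$ over $u$ modulo constants is at most $e^{CL}$. So the partition function $Z^{\rm free}$ of the square with free boundary, modulo constants, is at most $e^{fL^2+CL}$.

Cut a cylinder into $m$ such squares, keeping just one edge to the left of each. This gives $T^{mL+1}(0,0)\le(CZ^{\rm free})^m$. Since $T$ is symmetric with positive entries, $\tau=\lim_nT^n(0,0)^{1/n}$. Hence $\tau^L\le CZ^{\rm free}$.
\end{proof}

Let $P_x$ be multiplication by $\prod_y\rho^h(s_y-w(x))$. For $M\in q\bbN$ define
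\[
\Psi_M:=TP_1TP_2\cdots P_{M-1}T\delta_{w(M)},\qquad\psi_M(s):=\ind_{\{s\ge0\}}\frac{\Psi_M(s)}{\Psi_M(0)}.
\]
Thus $\Psi_M(s)$ is the partition function of one face of the homogeneous wedge, with column $0$ equal to $s$ and column $M$ lying on the wall.

We always send $L\to\infty$ first and $M\to\infty$ afterwards. We write
\[
X\lesssim Y\qquad\text{if}\qquad X\le e^{\varepsilon(L,M)L}\,Y\quad\text{with}\quad\limsup_{M}\limsup_{L}\varepsilon(L,M)\le0 .
\]
For functions of the heights, $\varepsilon$ must not depend on the heights. The error $\varepsilon$, and the threshold implicit in ``$M$ large'', may depend on the other parameters that are held fixed.

The next lemma is the only place where the inequality $F(h)\ge f$ is used.

\begin{lemma}\label{lem:face}
For every $j\in q\bbN\cup\{0\}$ and all $s\ge0$, we have $\tau^j\,\Psi_{M-j}(s)/\Psi_M(0)\lesssim\psi_M(s)$.
\end{lemma}

\begin{proof}
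Let $M<M'$. Up to a factor independent of $s$, the ratio $\Psi_M(s)/\Psi_{M'}(s)$ is the probability, in the system of width $M'$ with boundary column $s$, that column $M$ lies on the wall. This probability decreases in $s$. Therefore $\psi_M\le\psi_{M'}$, and it remains to prove that $\tau^j\Psi_{M-j}(0)\lesssim\Psi_M(0)$.

Since $w(x+q)=w(x)+p$ for $x\ge0$, we have
\[
\frac{\Psi_{M+q}(0)}{\Psi_M(0)}=\big(TP_1\cdots TP_q\,\psi_M(\cdot-p)\big)(0),
\]
which is nondecreasing in $M$. So $a_M:=\lim_L\frac1L\log\Psi_M(0)$ has nondecreasing increments. Putting every $M$-th row on the wall gives $\liminf_Ma_M/M\ge F(h)\ge f$. Hence $\lim_M(a_M-a_{M-j})\ge jf$, and Lemma \ref{lem:tau} finishes the proof.
\end{proof}

\begin{rem}\label{rem:hf}
For $h=0$ and small $\gl>0$, \eqref{eq:norm} gives $\Psi_M(0)\le T^M(0,w(M))\le\tau^Me^{ML(A\gl^2-\alpha\gl)}$. Hence $F(0)\le\liminf_Ma_M/M<f$, and $h_f>0$.
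\end{rem}

\subsection{Wedges with a free middle section}
Let $Q_x(s):=\ind_{\{s\ge w(x)+b\}}$. The right half of the wedge \eqref{eq:reduction}, with column $M+b$ on the wall, has the normalized partition function
\begin{equation}\label{def:Phi}
\Phi(\phi_0):=\sum_{\phi_1,\dots,\phi_b}\ \prod_{x=0}^bQ_x(\phi_x)\prod_{x=1}^b\hT(\phi_{x-1},\phi_x)\ \psi_M(\phi_b-w(b)).
\end{equation}
For $0\le\gl\le\gl_0:=\min\{\theta_0/2,\alpha/(4A)\}$ we put $\Phi_\gl:=e^{-\gl\Sigma}\Phi\le\Phi$.

For $n\ge0$ we define a strip measure $\nu_{n,\gl}$ as follows. The right half of the wedge occupies the columns $x\ge0$, and its mirror image occupies the columns $x\le-n$. The columns in between have no wall. The weight is multiplied by $e^{-\gl\Sigma(\phi_0)-\gl\Sigma(\phi_{-n})}$. Up to normalization, the partition function is
\[
Z_{n,\gl}:=\langle\Phi_\gl,\hT^n\Phi_\gl\rangle .
\]
The wedge itself is $\mu=\mu^h:=\nu_{0,0}$, with partition function $\|\Phi\|^2$. All these measures are stochastically increasing in $M$. In $\gL_N$ we have
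\begin{equation}\label{eq:dom}
\bbP_N^h\preceq\bar\mu^{h'}\qquad\text{whenever $h'\le h$ and $M>N$.}
\end{equation}

In what follows, $j$ and $k$ are nonnegative multiples of $q$. We use the events
\[
\cA_j:=\{\phi_x\ge w(x)+b\ \text{ for }0\le x\le j+b\},\qquad
\cF_j:=\{\text{no contact in the columns }0,\dots,j\}.
\]
Note that $\cA_j\subset\cF_j$ and that $\cA_0$ always holds. We write $\cA_j^R$ and $\cF_j^R$ for the same conditions imposed only on the rows $0,\dots,R$. Thus $(\cA_j^R)^*=\cA_j$ and $(\cF_j^R)^*=\cF_j$.

The next lemma says that columns which do not feel the wall can be removed, leaving a shifted copy of the same half wedge.

\begin{lemma}\label{lem:peel}
Let $\nu=\nu_{n,\gl}$, and let $\theta$ be a function on transversal edges with $\|\theta\|_\infty\le\theta_0/2$.
\begin{enumerate}[(a)]
\item Suppose that $n+j\ge1$ and that $\theta$ is supported between the columns $-n$ and $j$. For every bounded function $g\ge0$ of one column,
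\[
Z_{n,\gl}\,\nu\big[\ind_{\cA_j}e^{\langle\theta,\nabla\phi\rangle}g(\phi_j-w(j))\big]\lesssim e^{2A|\theta|^2-\alpha\gl jL/2}\,\|B\Phi_\gl\|\,\|B(g\Phi_\gl)\|.
\]
\item Suppose that $k\ge\max\{j,b\}$ and that $\theta$ is supported between the columns $-n$ and $k$. Then
\[
Z_{n,\gl}\,\nu\big[\ind_{\cF_j}e^{\langle\theta,\nabla\phi\rangle}\big]\lesssim e^{2A|\theta|^2+C(k-j+1)L}\,\|\Phi_\gl\|^2.
\]
\end{enumerate}
The errors hidden in $\lesssim$ depend only on $L,M,h,j,k$.
\end{lemma}

\begin{proof}
Let $k\ge b$. Fix the columns $0,\dots,k$ and sum over the columns to their right. By Lemma \ref{lem:face} with $k-b$ in place of $j$, the resulting contribution to $\Phi(\phi_0)$ is
\begin{equation}\label{eq:weight}
\lesssim\prod_{x=1}^k\hT(\phi_{x-1},\phi_x)\prod_{x=0}^bQ_x(\phi_x)\prod_{x=b+1}^kP_x(\phi_x)\ \psi_M(\phi_k-w(k)).
\end{equation}

(a) Take $k=j+b$. On $\cA_j$ each $P_x$ in \eqref{eq:weight} may be replaced by $Q_x$. Sum over the columns $j+1,\dots,j+b$, use $w(j+x)=w(j)+w(x)$ and \eqref{def:Phi}, and bound the other indicators by $1$. What remains is
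\[
\prod_{x=1}^j\hT(\phi_{x-1},\phi_x)\ \Phi(\phi_j-w(j)).
\]
Next we move the factor $e^{-\gl\Sigma}$ from column $0$ to column $j$, by writing
\begin{equation}\label{eq:move}
e^{-\gl\Sigma(\phi_0)}=e^{-\alpha\gl jL}\,e^{-\gl\Sigma(\phi_j-w(j))}\prod_{x=1}^je^{\gl\Sigma(\phi_x-\phi_{x-1})}.
\end{equation}
The last product adds $\gl$ to the tilt of $jL$ edges, and the new tilt $\theta'$ satisfies
\[
\|\theta'\|_\infty\le\theta_0,\qquad A|\theta'|^2\le2A|\theta|^2+2A\gl^2jL\le2A|\theta|^2+\alpha\gl jL/2 .
\]
Now apply \eqref{eq:norm} to the $n+j$ operators between the columns $-n$ and $j$.

(b) We first claim that
\begin{equation}\label{eq:psiPhi}
\psi_M(s)\lesssim e^{CL}\,\Phi(s+b).
\end{equation}
By Lemma \ref{lem:face}, $\psi_M\lesssim\ind_{\{s\ge0\}}\hT P_1\cdots\hT P_b\,\psi_M(\cdot-w(b))$. Raise the columns $0,\dots,b$ by $b$ in this sum. The kernels $\hT$ do not change, and $P_x(s)\le e^{hL}Q_x(s+b)$. Also $\psi_M(s)\le e^{\gb bL}\psi_M(s+b)$, since raising a boundary column by $b$ changes the energy by at most $bL$. This proves \eqref{eq:psiPhi}.

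On $\cF_j$, the product of the factors $Q_x$ and $P_x$ in \eqref{eq:weight} is at most $e^{h(k-j)L}$. Insert \eqref{eq:psiPhi}, use \eqref{eq:move} with $k$ in place of $j$, and conclude by \eqref{eq:norm} and $\|B\|=1$.
\end{proof}

As a first consequence, the surface does not fall steeply in the transversal direction.

\begin{lemma}\label{lem:drop}
Suppose that $Z_{n,\gl}\gtrsim e^{-\kappa L}\|\Phi_\gl\|^2$. Let $k\ge b$, and let $x$ be an integer with $j\le x\le k$. If $M$ is large, then for all $a\ge0$ and $y\in\{0,1\}$,
\[
\bar\nu_{n,\gl}\big(\cF_j^1\cap\{\phi(j,y)-\phi(x,y)\ge a\}\big)\le e^{\kappa+C(k-j+1)-\theta_0a/4}.
\]
\end{lemma}

\begin{proof}
By symmetry take $y=0$, and call the event $E$. Let $\theta=-\theta_0/2$ on the transversal edges between the columns $j$ and $x$ in the even rows, and $\theta=0$ elsewhere. With $R=1$, the event $E^*$ implies $\cF_j$ and $\langle\theta,\nabla\phi\rangle\ge\theta_0aL/4$. Since $|\theta|^2\le C(k-j)L$, the claim follows from Lemma \ref{lem:peel}(b) and Lemma \ref{lem:strip}(b).
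\end{proof}

\section{Theorem \ref{th:main}-(i): the height at criticality}\label{sec:crit}

In this section $h=h_f$. Let $\cL_\ell:=\{\phi_0\le\ell\}$ be the event that the whole central column lies below $\ell$. The main step is to show that this event has an exponentially small cost per unit length.

\begin{proposition}\label{prop:cap}
For all $\ell\ge C$ we have $\mu(\cL_\ell)\gtrsim\exp(-CLe^{-c\ell})$.
\end{proposition}

The proof distinguishes two cases, according to the value of
\[
\Delta:=\limsup_M\lim_L\frac1L\log\frac{\|\Phi\|^2}{\|B\Phi\|^2}\ \ge0 .
\]
This is the free energy lost by separating the two halves of the wedge by one free edge in each row. Both cases use the following estimate.

\begin{lemma}\label{lem:height}
Let $\nu=\nu_{n,\gl}$ with $n\in\{0,1\}$. If $M$ is large, then for all $R\ge1$, $a\ge0$ and $0\le t\le\theta_0$,
\[
\bar\nu\big(\phi(0,0)\ge2a+C\big)\le\bar\nu(\cA_q^R)+CR\big(e^{-\theta_0a/4}+e^{At^2R-ta}\big).
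\]
\end{lemma}

\begin{proof}
We first check the hypothesis of Lemma \ref{lem:drop} with $\kappa=C$. For $n=0$ it is trivial. For $n=1$, keep only the diagonal terms $T(s,s)=D(s)$ and use Jensen's inequality:
\[
\frac{Z_{1,\gl}}{\|\Phi_\gl\|^2}\ge\tau^{-1}\nu_{0,\gl}[D(\phi_0)]\ge\tau^{-1}\exp\big(-\gb L\,\nu_{0,\gl}\big[|\phi(0,1)-\phi(0,0)|\big]\big)\ge e^{-CL}.
\]
The last step uses Lemma \ref{lem:strip}(a) and $\tau\le e^{CL}$.

If $\cA_q^R$ fails, there is a site $(x,y)$ with $0\le x\le b+q$ and $0\le y\le R$ at which $\phi(x,y)<w(b+q)+b$. If also $\phi(0,0)\ge2a+w(b+q)+b$, then
\[
\phi(0,y)-\phi(x,y)\ge a\qquad\text{or}\qquad\phi(0,0)-\phi(0,y)\ge a .
\]
Bound the first event by Lemma \ref{lem:drop} with $j=0$ and $k=b+q$, bound the second by Lemma \ref{lem:strip}(a), and sum over $(x,y)$.
\end{proof}

\subsection{Proof of Proposition \ref{prop:cap} when $\Delta>0$}
By Lemma \ref{lem:peel}(a) with $n=0$, $\gl=0$ and $j=q$, we have $\mu(\cA_q)\lesssim\|B\Phi\|^2/\|\Phi\|^2$. By Lemma \ref{lem:strip}(b), there are thus arbitrarily large $M$ such that $\bar\mu(\cA_q^R)\le e^{-\Delta R/2}$ for all $R$. Lemma \ref{lem:height} with $t=\theta_0$ and $R=\lceil a/(2A\theta_0)\rceil$ then gives
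\[
\bar\mu(\phi(0,0)>\ell)\le Ce^{-c\ell}.
\]
By monotonicity in $M$, this holds for every $M$. The FKG inequality $\mu(\cL_\ell)\ge\mu(\phi(0,0)\le\ell)^L$ completes the proof in this case. \qed

\subsection{Separating the contact lines when $\Delta=0$}
We now assume that $Z_{1,0}=\|B\Phi\|^2\gtrsim\|\Phi\|^2$. In this case a wide free section and a weak downward force can be inserted at little cost.

\begin{lemma}\label{lem:separate}
If $\Delta=0$, then $Z_{n,\gl}\gtrsim\exp(-Cn\gl^{1/3}L)\,\|\Phi\|^2$ for all $n\ge1$ and $0<\gl\le\gl_0$.
\end{lemma}

\begin{proof}
Let $\nu=\nu_{1,\gl}$. Since $Z_{1,\gl}=\|B\Phi_\gl\|^2$, Lemma \ref{lem:peel}(a) gives $\nu(\cA_q)\lesssim e^{-p\gl L/2}$. For large $M$ we therefore have $\bar\nu(\cA_q^R)\le e^{-\gl R/4}$ for all $R$. Lemma \ref{lem:height} with $R=\lceil a^{3/2}\rceil$ and $t=\theta_0a^{-3/4}$ yields, for $a\ge1$,
\[
\bar\nu\big(\phi(0,0)\ge2a+C\big)\le e^{-\gl a^{3/2}/4}+Ca^{3/2}e^{-ca^{1/4}}.
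\]
Summing over $a$, we get $\bar\nu_{1,\gl}[\phi(0,0)]\le C\gl^{-2/3}$. By monotonicity in $M$, this bound holds for all $M$ and all $\gl\in(0,\gl_0]$ at once.

Now $\partial_\gl\frac1L\log Z_{1,\gl}=-2\nu_{1,\gl}[\phi(0,0)]$. For fixed $M$, the expectation is at most its value at $\gl=0$, which is bounded in $L$. By dominated convergence,
\[
\lim_L\frac1L\log\frac{Z_{1,\gl}}{Z_{1,0}}\ge-C\gl^{1/3}.
\]
Together with $\Delta=0$, this proves the case $n=1$. For general $n$, apply Jensen's inequality to the spectral measure of $\hT\ge0$ and use $\|\Phi_\gl\|\le\|\Phi\|$:
\[
\frac{Z_{n,\gl}}{\|\Phi\|^2}\ge\frac{\|\Phi_\gl\|^2}{\|\Phi\|^2}\Big(\frac{Z_{1,\gl}}{\|\Phi_\gl\|^2}\Big)^n\ge\Big(\frac{Z_{1,\gl}}{\|\Phi\|^2}\Big)^n.\qedhere
\]
\end{proof}

\subsection{Proof of Proposition \ref{prop:cap} when $\Delta=0$}
Fix a large integer $R$, and set
\[
\gl:=R^{-6},\qquad\nu:=\nu_{R,\gl},\qquad j_{\max}:=qR^6,\qquad a:=C_1\log R,
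\]
where $C_1$ is a large constant. We take $M$ large depending on $R$. By Lemma \ref{lem:separate},
\begin{equation}\label{eq:slack}
Z_{R,\gl}\gtrsim e^{-CL/R}\,\|\Phi\|^2.
\end{equation}
Let $J$ be the largest $j\le j_{\max}$ for which $\cA_j^R$ holds. It marks the position of the right contact line in the rows $0,\dots,R$. We will show that column $J$ is within $O(\log R)$ of the wall in all these rows, and then reflect in this column.

\smallskip
\emph{Step 1: the contact line is not too far.} By Lemma \ref{lem:peel}(a) and \eqref{eq:slack}, $\nu(\cA_{j_{\max}})\lesssim e^{CL/R-pL/2}$. Hence, by Lemma \ref{lem:strip}(b),
\begin{equation}\label{eq:step1}
\bar\nu(J=j_{\max})\le e^{C-pR/2}.
\end{equation}

\smallskip
\emph{Step 2: columns before the contact line are flat.} Fix $j<j_{\max}$ and $1\le y\le R$. Let $\eta$ be the unit current flow from $(j,0)$ to $(j,y)$ in the grid $\llbracket j-R,j\rrbracket\times\llbracket0,R\rrbracket$. Then $\|\eta\|_\infty\le1$. Moreover $|\eta|^2$ is an effective resistance in a square grid of side $R$, so $|\eta|^2\le C\log R$; see \cite[Chapter 2]{LP}. The grid lies to the right of column $-R$, which is the reason for inserting a free section of width $R$. We have
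\[
\phi(j,y)-\phi(j,0)=\langle\eta,\nabla\phi\rangle=X+Y,
\]
where $X$ collects the transversal edges and $Y$ the longitudinal ones.

Put $t:=\theta_0/4$. By Lemma \ref{lem:strip}(a), $\bar\nu(|Y|\ge a)\le2R^Ce^{-ta}$.

To treat $X$, let $E:=\cA_j^R\cap\{X\ge a\}$. Let $\theta$ be $t$ times the sum of the $L/R$ reflected copies of the transversal part of $\eta$. Each edge lies in at most two copies, so $\|\theta\|_\infty\le\theta_0/2$ and $|\theta|^2\le C(L/R)\log R$. The event $E^*$ implies $\cA_j$ and $\langle\theta,\nabla\phi\rangle\ge taL/R$. By Lemma \ref{lem:peel}(a) and \eqref{eq:slack},
\[
\nu(E^*)\lesssim\exp\Big(\frac LR\,(C\log R-ta)\Big).
\]
Thus $\bar\nu(E)\le R^Ce^{-ta}$, and the same argument applies to $-X$. We obtain
\begin{equation}\label{eq:step2}
\bar\nu\big(\cA_j^R\cap\{|\phi(j,y)-\phi(j,0)|\ge2a\}\big)\le R^Ce^{-ta}.
\end{equation}

\smallskip
\emph{Step 3: column $J$ is close to the wall.} By \eqref{eq:slack}, Lemma \ref{lem:drop} applies with $\kappa=C$ and $k=j+b+q$. For $j<j_{\max}$, $j\le x\le j+b+q$ and $0\le y\le R$, it gives
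\begin{equation}\label{eq:step3}
\bar\nu\big(\cA_j^R\cap\{\phi(j,y)-\phi(x,y)\ge a\}\big)\le Ce^{-ta}.
\end{equation}
The number of events in \eqref{eq:step2} and \eqref{eq:step3} is polynomial in $R$. So if $C_1$ and $R$ are large, then with probability at least $1/2$ none of the events in \eqref{eq:step1}--\eqref{eq:step3} occurs.

Suppose that none occurs. Then $J<j_{\max}$ and $\cA_{J+q}^R$ fails. Hence some site $(x,y)$ with $J\le x\le J+b+q$ and $0\le y\le R$ has height less than $w(J)+w(b+q)+b$. It follows that
\[
\max_{0\le y\le R}\phi(J,y)\le w(J)+\ell_R,\qquad\ell_R:=5a+w(b+q)+b .
\]
Consequently there is $j<j_{\max}$, possibly depending on $M$, such that
\[
E_j:=\cA_j^R\cap\Big\{\max_{0\le y\le R}\phi(j,y)\le w(j)+\ell_R\Big\}\qquad\text{satisfies}\qquad\bar\nu(E_j)\ge\frac1{2j_{\max}}.
\]

\smallskip
\emph{Step 4: reflection.} We have $E_j^*=\cA_j\cap\{\phi_j-w(j)\le\ell_R\}$. Bound its probability from below by Lemma \ref{lem:strip}(b), and from above by Lemma \ref{lem:peel}(a) with $g(s)=\ind_{\{s\le\ell_R\}}$. Since $j$ ranges over a fixed finite set, this gives
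\[
(2j_{\max})^{-L/R}\,Z_{R,\gl}\lesssim Z_{R,\gl}\,\nu(E_j^*)\lesssim\|\Phi\|\,\|g\Phi\|.
\]
The square of the last norm is the partition function of the original wedge restricted to $\cL_{\ell_R}$. By \eqref{eq:slack},
\[
\mu(\cL_{\ell_R})=\frac{\|g\Phi\|^2}{\|\Phi\|^2}\gtrsim\exp\Big(-CL\,\frac{\log R}R\Big).
\]
Given a large $\ell$, take $R=\lfloor e^{c\ell}\rfloor$ with $c$ small enough that $\ell_R\le\ell$. This completes the proof. \qed

\subsection{Proof of Theorem \ref{th:main}-(i)}
By monotonicity we may take $h=h_f$, and we may assume that $\ell$ is large. Let $M>N$, and place $L/(2N+2)$ disjoint vertical translates of $\gL_N$ in the strip. Under $\mu$, given all heights outside one of these boxes, the law inside it dominates $\bbP_N^{h_f}$. Conditioning on the boxes one after another, we get
\[
\mu(\cL_\ell)\le\bbP_N^{h_f}\Big(\max_{|y|\le N}\phi(0,y)\le\ell\Big)^{L/(2N+2)}.
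\]
By Proposition \ref{prop:cap}, the probability on the right is at least $\exp(-CNe^{-c\ell})\ge1-CNe^{-c\ell}$. \qed

\section{Theorem \ref{th:main}-(ii): the height for $h>h_f$}\label{sec:near}

Fix a large $\ell$. The conditioned measure $\mu_\ell:=\mu(\,\cdot\mid\cL_\ell)$ is a strip measure and is dominated by $\mu$. The number of contacts per row gained by the conditioning is
\[
d_M(h):=\sum_x\Big(\bar\mu_\ell\big(\phi(x,0)=w(x)\big)-\bar\mu\big(\phi(x,0)=w(x)\big)\Big),
\]
a finite sum of nonnegative terms.

The derivative of $\frac1L\log\mu^h(\cL_\ell)$ in $h$ is the same sum for finite $L$. It is nonnegative and tends to $d_M(h)$. Since $\mu^h(\cL_\ell)\le1$, Proposition \ref{prop:cap} and Fatou's lemma give
\begin{equation}\label{eq:int}
\int_{h_f}^{h_f+1}\liminf_Md_M(h)\,dh\le Ce^{-c\ell}.
\end{equation}
The next lemma shows that the conditioning must gain contacts if the surface is high.

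\begin{lemma}\label{lem:contacts}
For every $h\in[h_f,h_f+1]$ and all large $M$,
\[
\bar\mu^h\big(\phi(0,0)\ge C\ell\big)\le2d_M(h)+Ce^{-c\ell}.
\]
\end{lemma}

\begin{proof}
Let $k$ be the smallest multiple of $q$ with $k\ge\max\{b,4\ell/\alpha\}$. Let $\theta=\gl_0$ on all transversal edges between the columns $0$ and $k$, and $\theta=0$ elsewhere. On $\cL_\ell$ we have $\langle\theta,\nabla\phi\rangle\ge\gl_0(\alpha k-\ell)L$. Lemma \ref{lem:peel}(b) with $n=0$, $\gl=0$ and $j=k$ therefore gives
\[
\mu(\cF_k\cap\cL_\ell)\lesssim\exp\big(L\,[\,C+2A\gl_0^2k-\gl_0(\alpha k-\ell)\,]\big)\le e^{L(C-\gl_0\ell)}.
\]
By Proposition \ref{prop:cap} and monotonicity in $h$, we have $\mu(\cL_\ell)\gtrsim e^{-CL}$. Lemma \ref{lem:strip}(b), applied to $\mu_\ell$, now shows that $\bar\mu_\ell(\cF_k^1)\le Ce^{-\gl_0\ell}$.

In a monotone coupling of $\bar\mu_\ell$ and $\bar\mu$, every contact of the upper surface is a contact of the lower one. The expected number of additional contacts in the rows $0$ and $1$ is $2d_M(h)$. Hence
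\[
\bar\mu(\cF_k^1)\le2d_M(h)+Ce^{-\gl_0\ell}.
\]

If $\cF_k^1$ fails, there is a site $(x,y)$ with $0\le x\le k$, $y\in\{0,1\}$ and $\phi(x,y)\le w(k)$. Let $a:=C_2\ell$. By Lemma \ref{lem:drop} with $j=0$ and $\kappa=0$, the probability that $\phi(0,y)-\phi(x,y)\ge a$ for some $0\le x\le k$ and $y\in\{0,1\}$ is at most $2(k+1)e^{C(k+1)-\theta_0a/4}$. This is at most $e^{-\ell}$ if $C_2$ is large. By Lemma \ref{lem:strip}(a), $\bar\mu(\phi(0,0)-\phi(0,1)\ge a)\le Ce^{-\theta_0a}$. Outside all these events, $\phi(0,0)<w(k)+2a\le C\ell$.
\end{proof}

\subsection{Proof of Theorem \ref{th:main}-(ii)}
By monotonicity we may assume that $h\le h_f+1$. For every $h'\in[h_f,h]$, the domination \eqref{eq:dom}, translation invariance in $y$, and Lemma \ref{lem:contacts} give
\[
\bbP_N^h\big(\phi(0,y)\ge C\ell\big)\le2\liminf_Md_M(h')+Ce^{-c\ell}.
\]
Averaging over $h'\in[h_f,h]$ and using \eqref{eq:int}, we obtain
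\[
\bbP_N^h\big(\phi(0,y)\ge C\ell\big)\le C\Big(1+\frac1{h-h_f}\Big)e^{-c\ell}
\]
for all large $\ell$. The theorem follows after adjusting the constants. \qed

\end{document}
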